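\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[utf8]{inputenc}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Pro}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\op}[1]{\langle #1\rangle}

\begin{document}

\title{Trace formulas for the triangulants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the triangulant of two matrices is the Pfaffian of a matrix of traces. We write each triangulant of higher order as a single determinant, and deduce an explicit expression for it as an integer polynomial in the characteristic coefficients of words in the two matrices. This solves the problem posed by Bencze and Frenkel, for every order and in every characteristic.
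\end{abstract}

\maketitle

\section{Introduction}

Let $A$ and $B$ be $n$-square matrices over an algebraically closed field. Bencze and Frenkel~\cite{BF} constructed an irreducible polynomial $T_k(A,B)$, the \emph{$k$-th triangulant}, that vanishes exactly when some $k$-dimensional invariant subspace of $B$ meets some $k$-codimensional invariant subspace of $A$ nontrivially. Bencze~\cite{B} has since studied the analogous hypersurface for tuples of matrices. By the theorems of Procesi~\cite{P} and Donkin~\cite{D}, the invariant $T_k$ is a polynomial in the traces of words in $A$ and $B$ in characteristic zero, and in their characteristic coefficients in general. The problem that closes~\cite{BF} is to find such an expression. It was solved there only for $n=2$.

We solve it for all $n$ and $k$. The first triangulant is a Pfaffian whose entries are differences of two traces (Theorem~\ref{pf}). Contrary to what might be expected, no other characteristic coefficients are needed for it, even over $\Z$. For general $k$, the definition of $T_k$ involves a division by powers of higher discriminants. We remove the division and write $T_k$ as one determinant (Theorem~\ref{det}). This leads to an expression in characteristic coefficients over $\Z$ (Theorem~\ref{char}), and to one in traces over $\Q$ (Corollary~\ref{trace}).

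Several ingredients are classical. The Pfaffian is modelled on Kostant's identity between the top power of the Kirillov form and the differentials of the basic invariants~\cite{K}. The action of symmetric polynomials on exterior powers was studied by Laksov and Thorup~\cite{LT}, and the expansion of a determinant over cycles is Amitsur's~\cite{A,RS}. In characteristic zero, a different trace formula for $k=1$ can be obtained by combining Corollary~\ref{basis} below with Formanek's expression for the determinant of $n^2$ matrices~\cite{F}. Apart from the definitions and the vanishing criterion of~\cite{BF}, everything that we use is standard or is proved below.

We do not reach the deeper questions nearby. Nothing here bears on the maximal number of mutually unbiased bases. Corollary~\ref{basis} shows that words of length at most $2n-2$ span all matrices when $T_1(A,B)\ne0$, but we do not prove Paz's conjecture that this bound holds for all generating sets, nor do we improve the general bound $3n/\sqrt2-2$ of~\cite{V}.

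\subsection*{Notations and terminology}

The letter $R$ denotes a commutative ring with 1, and $K$ denotes a field. Throughout, $n\ge2$. The \emph{characteristic coefficients} of $X\in M_n(R)$ are defined by
$$\det(I-tX)=\sum_{i=0}^n(-t)^i\sigma_i(X).$$
We write $[X,Y]=XY-YX$ and $\delta(a_1,\dots,a_n)=\prod_{s<t}(a_t-a_s)$. The coefficient of a monomial $\mu$ in $f$ is $[\mu]f$. The Pfaffian is normalized by $\Pf\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)=1$, and it satisfies $\Pf(C\Omega C^\top)=\det C\cdot\Pf\Omega$.

Pairs of indices, and also the $k$-element subsets of $[n]=\{1,\dots,n\}$, are ordered lexicographically. The matrix $\bigwedge^kP$ has the minors $\det P[S|U]$ as its entries. For $a=(a_1,\dots,a_n)$ and $S\subseteq[n]$, we write $a|_S$ for the subsequence $(a_s:s\in S)$.

A \emph{test pair} consists of two complex matrices
$$A=P^{-1}\diag(a_1,\dots,a_n)P,\qquad B=\diag(b_1,\dots,b_n)$$
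with $\delta(a)\delta(b)\ne0$. Simultaneous conjugates of test pairs are dense in $M_n(\C)^2$. Therefore, if two conjugation-invariant polynomials with integer coefficients agree on test pairs, then they agree over every $R$.

\section{The first triangulant}

\subsection*{Definition and main theorem}

The \emph{triangulant} $T(A,B)=T_1(A,B)$ is the determinant of the block matrix whose $(i,j)$-th block is $A^{j-1}B^{i-1}$, where $i,j=1,\dots,n$.

\begin{Def}
For $A,B\in M_n(R)$, let $\Omega(A,B)$ be the alternating matrix of size $n(n-1)$ whose rows and columns are indexed by the pairs $(i,j)$ with $0\le i\le n-1$ and $1\le j\le n-1$, and whose entry in row $(i,j)$ and column $(i',j')$ is
$$\tr B\bigl[A^jB^i,A^{j'}B^{i'}\bigr]=\tr A^jB^iA^{j'}B^{i'+1}-\tr A^jB^{i+1}A^{j'}B^{i'}.$$
\end{Def}

\begin{Th}\label{pf}
Over every commutative ring,
$$T(A,B)=(-1)^{\binom n4}\Pf\Omega(A,B).$$
\end{Th}

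For $n=2$, the Pfaffian is the single entry $\tr A^2B^2-\tr ABAB=\tr A[A,B]B$, which is the formula of \cite[Proposition~2.7]{BF}. For every $n$, all entries of $\Omega(A,B)$ vanish when $A$ and $B$ are simultaneously triangularizable.

\subsection*{Two commuting families}

We work in a setting that will also serve for the higher triangulants. Let $N\ge2$, let $Q=(q_{st})\in GL_N(K)$, and let $x=(x_{js})$ and $y=(y_{it})$ be in $M_N(K)$. For $i,j=1,\dots,N$, put
$$X_j=Q^{-1}\diag(x_{j1},\dots,x_{jN})Q,\qquad Y_i=\diag(y_{i1},\dots,y_{iN}).$$
Let $M$ be the block matrix whose $(i,j)$-th block is $X_jY_i$. Let $C$ be the matrix of coordinates of these $N^2$ blocks: its entry in row $(i,j)$ and column $(t,u)$ is $(X_jY_i)_{ut}$.

Part (a) of the next lemma extends the computation in \cite[Proposition~2.4 and Lemma~2.5]{BF}, where $x$ and $y$ are Vandermonde matrices.

\begin{Lemma}\label{fam}
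\begin{enumerate}
\item[(a)] We have
$$\det M=(-1)^{\binom N2}\frac{(\det x)^N(\det y)^N}{(\det Q)^N}\prod_{s,t=1}^Nq_{st}.$$
\item[(b)] We have $\det C=(-1)^{\binom N2}\det M$.
\item[(c)] If $x$ and $y$ are invertible, then $\dim\ker M$ is the number of zero entries of $Q$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $Z_t$ be the matrix whose $j$-th column is the $t$-th column of $X_j$. Then
\begin{equation}\label{Z}
(X_jY_i)_{ut}=y_{it}(Z_t)_{uj},\qquad Z_t=Q^{-1}\diag(q_{1t},\dots,q_{Nt})\,x^\top.
\end{equation}
The rows of $M$ are indexed by the pairs $(i,u)$, and its columns by the pairs $(j,t)$. Move column $(j,t)$ to position $(t,j)$. This takes $\binom N2$ transpositions, and it turns $M$ into $(y\otimes I)\diag(Z_1,\dots,Z_N)$. Hence
\begin{equation}\label{MZ}
\det M=(-1)^{\binom N2}(\det y)^N\prod_{t=1}^N\det Z_t.
\end{equation}
The second formula in~\eqref{Z} now gives (a) and (c). The first shows that $C=(y\otimes I)\diag(Z_1^\top,\dots,Z_N^\top)$, which gives (b).
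\end{proof}

\begin{Lemma}\label{fampf}
Assume that $X_1=I$, and let $Y=\diag(\eta_1,\dots,\eta_N)$. Let $\Omega$ be the alternating matrix indexed by the pairs $(i,j)$ with $1\le i\le N$ and $2\le j\le N$, with entries $\tr Y[X_jY_i,X_{j'}Y_{i'}]$. Then
$$\det y\cdot\Pf\Omega=(-1)^{\binom N4}\delta(\eta_1,\dots,\eta_N)\det M.$$
\end{Lemma}

\begin{proof}
Delete from $C$ the rows $(i,1)$ and the columns $(t,t)$, and call the result $C'$. Delete from $Z_t$ the first column and the $t$-th row, and call the result $Z'_t$. By~\eqref{Z}, we have
$$C'=(y\otimes I_{N-1})\diag\bigl((Z'_1)^\top,\dots,(Z'_N)^\top\bigr).$$
Since $X_1=I$, the first column of $Z_t$ is the $t$-th standard basis vector, so $\det Z_t=(-1)^{t-1}\det Z'_t$. Comparing with~\eqref{MZ}, we get
\begin{equation}\label{Cprime}
\det y\cdot\det C'=\det M.
\end{equation}

For any two matrices $W=(w_{ut})$ and $W'=(w'_{ut})$, we have
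$$\tr Y[W,W']=\sum_{t\ne u}(\eta_u-\eta_t)w_{ut}w'_{tu}.$$
Thus $\Omega=C'\Omega_0(C')^\top$, where $\Omega_0$ is indexed by the pairs $(t,u)$ with $t\ne u$, has the entry $\eta_u-\eta_t$ in row $(t,u)$ and column $(u,t)$, and is zero elsewhere.

Only one perfect matching contributes to $\Pf\Omega_0$, namely the one that joins each $(t,u)$ to $(u,t)$. Its contribution is $(-1)^\nu\delta(\eta)$, where $\nu$ is its number of crossings. There is a chord for each two-element subset of $[N]$. Four indices give three pairs of chords with no common index, and exactly one of these pairs crosses. Three indices $t<u<v$ give the positions
$$(t,u)<(t,v)<(u,t)<(u,v)<(v,t)<(v,u),$$
and the three chords on them have two crossings. So $\nu=\binom N4+2\binom N3$, whence
$$\Pf\Omega=(-1)^{\binom N4}\delta(\eta)\det C'.$$
Now apply~\eqref{Cprime}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pf}]
Both sides are conjugation-invariant, so we may take a test pair. Apply Lemma~\ref{fampf} with $N=n$, $X_j=A^{j-1}$, $Y_i=B^{i-1}$ and $Y=B$. Then $\det M=T(A,B)$ and $\Omega=\Omega(A,B)$. The factors $\det y$ and $\delta(\eta)$ both equal $\delta(b)\ne0$, so they cancel.
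\end{proof}

\section{Triangulants of higher order}

In this section, $0<k<n$, and we put
$$N=\binom nk,\qquad m=\binom{n-2}{k-1}.$$
The letters $J$, $L$, $S$, $U$ denote $k$-element subsets of $[n]$.

\subsection*{Schur operators}

For $A\in M_n(R)$, define $e_1\op A,\dots,e_k\op A\in M_N(R)$ by
$$\textstyle\bigwedge^k(I+tA)=I+\sum_{i=1}^kt^ie_i\op A.$$
These matrices commute, because $I+tA$ commutes with $I+t'A$. Every symmetric polynomial $f\in R[x_1,\dots,x_k]$ is a polynomial in the elementary ones $e_1,\dots,e_k$, so substitution defines a matrix $f\op A$. For $A=P^{-1}\diag(a)P$, we have
\begin{equation}\label{spec}
f\op A=Q^{-1}\diag\bigl(f(a|_S)\bigr)_S\,Q,\qquad\text{where}\quad Q=\textstyle\bigwedge^kP.
\end{equation}
For a univariate polynomial $g$, it follows that
\begin{equation}\label{wedge}
\bigl(g(x_1)\cdots g(x_k)\bigr)\op A=\textstyle\bigwedge^kg(A).
\end{equation}
Indeed, this is a polynomial identity over $\Z$, and~\eqref{spec} verifies it for diagonalizable $A$.

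The polynomials
$$s_J=\frac{\det\bigl(x_v^{j-1}\bigr)_{j\in J,\,v\in[k]}}{\delta(x_1,\dots,x_k)}$$
are the Schur polynomials of the partitions that fit in a $k\times(n-k)$ rectangle. The first of them is $s_{[k]}=1$. They span the symmetric polynomials of degree at most $n-k$ in each variable. To see this, multiply such a polynomial by $\delta(x_1,\dots,x_k)$ and expand the product into alternants.

\begin{Lemma}\label{schur}
We have $\det\bigl(s_J(a|_S)\bigr)_{J,S}=\delta(a_1,\dots,a_n)^m$.
\end{Lemma}

\begin{proof}
Let $V$ be the Vandermonde matrix with $(i,s)$-entry $a_s^{i-1}$. Then $s_J(a|_S)=\det V[J|S]/\delta(a|_S)$. By the Sylvester--Franke identity, $\det\bigwedge^kV=\delta(a)^{\binom{n-1}{k-1}}$. Also $\prod_S\delta(a|_S)=\delta(a)^{\binom{n-2}{k-2}}$. The two exponents differ by $m$.
\end{proof}

\subsection*{The $k$-th triangulant as a determinant}

We recall the definition from \cite[Section~3]{BF}. Put $A_k=e_1\op A$. If $a_1,\dots,a_n$ are the eigenvalues of $A$, then those of $A_k$ are the sums $a_S=\sum_{s\in S}a_s$, and their Vandermonde determinant factors as
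\begin{equation}\label{H}
\delta\bigl(a_S:S\bigr)=\delta(a)^mH_k(A).
\end{equation}
Here $H_k$ is a conjugation-invariant polynomial with integer coefficients. It is the product $\prod_{r=2}^kD_r^{\binom{n-2r}{k-r}}$ of the higher discriminants of~\cite{BF}, and $H_k^N$ is the polynomial called $G_k$ there. The \emph{$k$-th triangulant} is the quotient
$$T_k(A,B)=\frac{T(A_k,B_k)}{H_k(A)^NH_k(B)^N},$$
taken in the polynomial ring over $\Z$.

\begin{Def}
Let $M_k(A,B)$ be the matrix of $N\times N$ blocks whose $(J,L)$-th block is $s_L\op A\,s_J\op B$.
\end{Def}

\begin{Th}\label{det}
Over every commutative ring,
$$T_k(A,B)=\det M_k(A,B)=\det\Bigl(\bigl[s_L\op A,s_J\op B\bigr]\Bigr)_{J,L\ne[k]}.$$
\end{Th}

\begin{proof}
Take a test pair. By~\eqref{spec}, Lemma~\ref{fam}(a) applies, with the same $Q=\bigwedge^kP$, to two choices of families.

For the powers $A_k^{j-1}$ and $B_k^{i-1}$, we have $\det M=T(A_k,B_k)$, and~\eqref{H} gives
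$$\det x=\delta(a)^mH_k(A),\qquad\det y=\delta(b)^mH_k(B).$$
For the Schur operators $s_L\op A$ and $s_J\op B$, we have $M=M_k(A,B)$, and Lemma~\ref{schur} gives
$$\det x=\delta(a)^m,\qquad\det y=\delta(b)^m.$$
Therefore
$$T(A_k,B_k)=H_k(A)^NH_k(B)^N\det M_k(A,B).$$
All factors are conjugation-invariant polynomials, so this is an identity over $\Z$. It proves the first equality, and it also shows that the quotient defining $T_k$ is a polynomial.

The first block column of $M_k(A,B)$ consists of the matrices $s_J\op B$. For each $L\ne[k]$, multiply it on the right by $s_L\op A$ and subtract the result from block column $L$. The first block row becomes $(I,0,\dots,0)$, and the $(J,L)$-th block becomes $[s_L\op A,s_J\op B]$ for $J,L\ne[k]$. This proves the second equality.
\end{proof}

For $k=1$, the blocks in the last determinant are the commutators $[A^j,B^i]$ that occur in Shemesh's criterion for a common eigenvector~\cite{Sh}. The first case that involves a division is $n=4$, $k=2$. There $T_2$ is the determinant of the $5\times5$ array of the commutators $[f\op A,g\op B]$, where $f$ and $g$ run over
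$$e_1,\quad e_1^2-e_2,\quad e_2,\quad e_1e_2,\quad e_2^2.$$

\begin{Cor}\label{basis}
Let $A,B\in M_n(K)$, with $K$ algebraically closed. The following are equivalent.
\begin{enumerate}
\item The $N^2$ products $s_L\op A\,s_J\op B$ form a basis of $M_N(K)$.
\item Every $k$-dimensional invariant subspace of $B$ is complementary to every $k$-codimensional invariant subspace of $A$.
\end{enumerate}
If both $A$ and $B$ have $n$ distinct eigenvalues, then the number of pairs of subspaces that violate {\rm(2)} is $\dim\ker M_k(A,B)$.
\end{Cor}

\begin{proof}
Conjugation acts on $M_N$ with determinant 1, so the determinant of the coordinates of the $N^2$ products is conjugation-invariant. By Lemma~\ref{fam}(b) and Theorem~\ref{det}, it equals $(-1)^{\binom N2}T_k(A,B)$ on test pairs, hence identically. So (1) means that $T_k(A,B)\ne0$, which is equivalent to (2) by \cite[Theorem~3.11]{BF}.

For the last statement, we may assume that $A=P^{-1}\diag(a)P$ and $B=\diag(b)$. The $k$-dimensional invariant subspaces of $B$ are the coordinate subspaces, indexed by the sets $U$. The $k$-codimensional invariant subspaces of $A$ are the common kernels of the rows of $P$ indexed by a set $S$. Two such subspaces meet nontrivially if and only if $\det P[S|U]=0$. Apply Lemma~\ref{fam}(c), whose hypothesis holds by Lemma~\ref{schur}.
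\end{proof}

\subsection*{A Pfaffian of higher order}

Let $\Omega_k(A,B)$ be the alternating matrix indexed by the pairs $(J,L)$ with $L\ne[k]$, with entries
$$\tr B_k\bigl[s_L\op A\,s_J\op B,\ s_{L'}\op A\,s_{J'}\op B\bigr].$$

\begin{Pro}\label{pfk}
Over every commutative ring,
$$H_k(B)\,T_k(A,B)=(-1)^{\binom N4}\Pf\Omega_k(A,B).$$
\end{Pro}

\begin{proof}
For a test pair, apply Lemma~\ref{fampf} to the Schur operators, with $Y=B_k$. We have $\det M=T_k(A,B)$ by Theorem~\ref{det}, $\det y=\delta(b)^m$ by Lemma~\ref{schur}, and $\delta(\eta)=\delta(b)^mH_k(B)$ by~\eqref{H}. Cancel $\delta(b)^m$.
\end{proof}

Since $H_1=H_{n-1}=1$, this is a formula for $T_k$ itself when $k=1$ or $k=n-1$. For the other values of $k$, we avoid the factor $H_k(B)$ by expanding the determinant of Theorem~\ref{det}.

\subsection*{Characteristic coefficients}

A \emph{cycle} over a finite set is a rotation class of nonempty finite sequences in that set that are not proper powers of a shorter sequence. The length of a cycle $\gamma$ is written $|\gamma|$. The following lemma is Amitsur's formula~\cite{A,RS}, in the two forms that we need.

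\begin{Lemma}\label{amitsur}
Let $M=(M_{\alpha\beta})$ be a square array of square matrices of equal size over $R$, and let $Z_\alpha$ be finitely many square matrices of equal size over $R$. In $R[[t]]$, we have
\begin{align}
\det(I-tM)&=\prod\det\bigl(I-t^pM_{\alpha_1\alpha_2}M_{\alpha_2\alpha_3}\cdots M_{\alpha_p\alpha_1}\bigr),\label{am1}\\
\det\Bigl(I-t\sum_\alpha Z_\alpha\Bigr)&=\prod\det\bigl(I-t^pZ_{\alpha_1}\cdots Z_{\alpha_p}\bigr),\label{am2}
\end{align}
where the products run over all cycles $(\alpha_1,\dots,\alpha_p)$.
\end{Lemma}

\begin{proof}
The coefficients on both sides are integer polynomials in the matrix entries, so we may assume that $R\supseteq\Q$. Then
$$-\log\det(I-tM)=\sum_{q\ge1}\frac{t^q}q\sum_{\beta_1,\dots,\beta_q}\tr M_{\beta_1\beta_2}\cdots M_{\beta_q\beta_1}.$$
Each sequence $(\beta_1,\dots,\beta_q)$ is, in a unique way, the $r$-th power of one of the $p$ representatives of a cycle $\gamma$ of length $p=q/r$. Write $M_\gamma$ for the product of blocks along $\gamma$. The total contribution of $\gamma$ is
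$$\sum_{r\ge1}p\cdot\frac{t^{pr}}{pr}\tr M_\gamma^r=-\log\det(I-t^pM_\gamma).$$
This proves~\eqref{am1}. The proof of~\eqref{am2} is the same.
\end{proof}

Let $P_0,\dots,P_N$ be the integer polynomials in $n$ variables defined by
$$\prod_S\Bigl(1-t\prod_{s\in S}\xi_s\Bigr)=\sum_{j=0}^N(-t)^jP_j\bigl(e_1(\xi),\dots,e_n(\xi)\bigr).$$
For every $X\in M_n(R)$, we then have
\begin{equation}\label{pleth}
\sigma_j\bigl(\textstyle\bigwedge^kX\bigr)=P_j\bigl(\sigma_1(X),\dots,\sigma_n(X)\bigr).
\end{equation}

Take indeterminates $c_1,\dots,c_n$, and put
$$f_S(x)=\prod_{s\notin S}(x-c_s),\qquad c^\rho=\prod_{s=1}^nc_s^{2mN(s-1)}.$$
For a sequence $\gamma=(S_1,\dots,S_p)$, with $S_{p+1}=S_1$, put
$$w_\gamma=\prod_{i=1}^pf_{S_{i+1}}(A)f_{S_i}(B),$$
where the factors are multiplied from left to right. Rotating $\gamma$ does not change the characteristic coefficients of $w_\gamma$.

\begin{Th}\label{char}
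Over every commutative ring,
\begin{equation}\label{main}
T_k(A,B)=(-1)^N\bigl[t^{N^2}c^\rho\bigr]\prod_\gamma\sum_{j=0}^N\bigl(-t^{|\gamma|}\bigr)^jP_j\bigl(\sigma_1(w_\gamma),\dots,\sigma_n(w_\gamma)\bigr),
\end{equation}
where $\gamma$ runs over the cycles of $k$-element subsets of $[n]$ with $|\gamma|\le N^2$. Multiply out $w_\gamma$ formally as $\sum_u\kappa_uu$, where $u$ runs over finitely many words in $A$ and $B$, and $\kappa_u\in\Z[c_1,\dots,c_n]$. Then
\begin{equation}\label{words}
\sigma_i(w_\gamma)=(-1)^i\bigl[t^i\bigr]\prod\sum_{l=0}^n\bigl(-t^p\kappa_{u_1}\cdots\kappa_{u_p}\bigr)^l\sigma_l(u_1\cdots u_p),
\end{equation}
where the product runs over the cycles $(u_1,\dots,u_p)$ of these words with $p\le i$.

Substituting \eqref{words} into \eqref{main} thus presents $T_k(A,B)$ as an integer polynomial in the characteristic coefficients of words in $A$ and $B$.
\end{Th}

\begin{proof}
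The symmetric polynomial $F_S=f_S(x_1)\cdots f_S(x_k)$ has degree $n-k$ in each variable. Hence $F_S=\sum_J\theta_{SJ}s_J$ for a matrix $\theta\in M_N(\Z[c])$. We compute $\det\theta$ by evaluating at the points $c|_U$. We have $F_S(c|_U)=0$ for $U\ne S$, and
$$\prod_SF_S(c|_S)=\prod_S\prod_{s\in S,\ s'\notin S}(c_s-c_{s'})=\pm\delta(c)^{2m},$$
because each ordered pair $(s,s')$ occurs $m$ times. On the other hand, Lemma~\ref{schur} gives
$$\det\bigl(F_S(c|_U)\bigr)_{S,U}=\det\theta\cdot\delta(c)^m.$$
So $\det\theta=\pm\delta(c)^m$.

Let $\mathcal M$ be the block matrix whose $(S,U)$-th block is $F_U\op A\,F_S\op B$. Then $\mathcal M=(\theta\otimes I)M_k(A,B)(\theta^\top\otimes I)$, and Theorem~\ref{det} yields
\begin{equation}\label{calM}
\det\mathcal M=\delta(c)^{2mN}\,T_k(A,B).
\end{equation}
The lexicographically leading monomial of $\delta(c)$, for the order $c_n>\dots>c_1$, is $\prod_sc_s^{s-1}$, and its coefficient is 1. Thus $[c^\rho]\,\delta(c)^{2mN}=1$. As $\mathcal M$ has size $N^2$, we obtain
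$$T_k(A,B)=[c^\rho]\det\mathcal M=(-1)^N\bigl[t^{N^2}c^\rho\bigr]\det(I-t\mathcal M).$$

By~\eqref{wedge}, the $(S,U)$-th block of $\mathcal M$ is $\bigwedge^k\bigl(f_U(A)f_S(B)\bigr)$. The product of the blocks along a sequence $\gamma$ is therefore $\bigwedge^kw_\gamma$. Now~\eqref{am1} and~\eqref{pleth} give~\eqref{main}, since cycles longer than $N^2$ do not affect the coefficient of $t^{N^2}$. Formula~\eqref{words} is~\eqref{am2} for the matrices $Z_u=\kappa_uu$.
\end{proof}

\subsection*{Traces}

If $n!$ is invertible in $R$, then Newton's identities express $\sigma_1(u),\dots,\sigma_n(u)$ in the traces of the powers of $u$. So Theorem~\ref{char} gives a formula in traces in characteristic zero, and in every characteristic greater than $n$. Over $\Q$, we can also dispense with the extraction of coefficients.

For a partition $\mu$ with $\ell(\mu)$ parts, of which $r_i$ are equal to $i$, put
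$$\varepsilon_\mu=\frac{(-1)^{|\mu|-\ell(\mu)}}{\prod_ii^{r_i}r_i!}.$$
In this notation, Newton's identities read $\sigma_d(X)=\sum_{\mu\vdash d}\varepsilon_\mu\prod_i\tr X^{\mu_i}$.

\begin{Cor}\label{trace}
Let $R\supseteq\Q$, and specialize $c_1,\dots,c_n$ to distinct rational numbers. Then
$$T_k(A,B)=\delta(c)^{-2mN}\sum_{\mu\vdash N^2}\varepsilon_\mu\prod_i\tau_{\mu_i},$$
where
$$\tau_p=\sum_{\gamma=(S_1,\dots,S_p)}\ \sum_{\nu\vdash k}\varepsilon_\nu\prod_j\tr w_\gamma^{\nu_j}$$
and $\gamma$ runs over all $N^p$ sequences of length $p$.
\end{Cor}

\begin{proof}
We have $\tr\mathcal M^p=\sum_\gamma\tr\bigwedge^kw_\gamma=\sum_\gamma\sigma_k(w_\gamma)=\tau_p$. Apply Newton's identities to $\det\mathcal M=\sigma_{N^2}(\mathcal M)$, and use~\eqref{calM}.
\end{proof}

\section{An open problem}

By Theorem~\ref{pf}, the triangulants $T_1(A,B)$ and $T_{n-1}(A,B)=T_1(B,A)$ are integer polynomials in traces alone. For $1<k<n-1$, our formula over $\Z$ uses the other characteristic coefficients as well. We do not know whether they are needed. Is every $T_k$ an integer polynomial in the traces of words? The first undecided case is $n=4$, $k=2$.

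\end{document}
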